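\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\bi}{{\boldsymbol{i}}}
\newcommand{\Par}{\mathscr{P}}
\newcommand{\Cus}{\mathscr{S}}
\newcommand{\Seq}{\mathtt{Se}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\umu}{{\underline{\mu}}}
\newcommand{\unu}{{\underline{\nu}}}
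\newcommand{\uV}{{\underline{V}}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}

\title[Cuspidal systems via the PBW theorem]{Cuspidal systems for affine KLR algebras via the classical PBW theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Kleshchev's theorem on cuspidal systems and standard modules for Khovanov-Lauda-Rouquier algebras of untwisted affine type, for every convex preorder and every ground field. We regard the character of a module as a linear form on the ordinary enveloping algebra $U(\n_+)$. The classical Poincar\'e-Birkhoff-Witt theorem then produces the cuspidal decomposition of an irreducible module directly, and Gauss's lemma shows that powers of cuspidal modules are irreducible.
\end{abstract}

\maketitle

\section{Introduction}

Let $R_\al$ be the Khovanov-Lauda-Rouquier (KLR) algebra \cite{KL1,KL2,R} over a field $F$ attached to an element $\al$ of the positive cone $Q_+$ of a root lattice. Irreducible $R_\al$-modules can be obtained as heads of ordered induction products of smaller modules, which are attached to positive roots. In finite type this was shown by Kleshchev and Ram \cite{KR} for Lyndon orders and by McNamara \cite{M1} for all convex orders. Kleshchev \cite{K} proved the affine version, and Tingley and Webster \cite{TW} independently treated all symmetrizable types. The purpose of this paper is to give a simpler proof of the main theorem of \cite{K}.

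We fix an untwisted affine type with vertex set $I=\{0,1,\dots,l\}$. Its positive roots are $\Phi_+=\Phi_+^\re\sqcup\Phi_+^\im$, where $\Phi_+^\im=\Z_{>0}\,\de$. A {\em convex preorder} is a total preorder $\preceq$ on $\Phi_+$ such that
\begin{align}
&\be\preceq\be+\ga\preceq\ga\quad\text{whenever $\be\preceq\ga$ and $\be+\ga\in\Phi_+$;}\label{EConv}\\
&\text{two roots are equivalent exactly when they are proportional.}\label{EProp}
\end{align}
Such a preorder restricts to a total order on $\Psi:=\Phi_+^\re\cup\{\de\}$.

Let $\Seq(\al)$ be the set of finitely supported families $M=(m_\rho)_{\rho\in\Psi}$ of non-negative integers with $\sum m_\rho\rho=\al$. In the {\em bilexicographic order}, $N<M$ means that $N\ne M$ and that $n_\rho<m_\rho$ both at the largest and at the smallest $\rho$ where $N$ and $M$ differ.\footnote{This is the order of \cite[\S3.2]{K}, with its right lexicographic half oriented as it is used there: the one-part partition of a root is minimal. We index by $\Psi$ rather than by $\Z$, because the roots on one side of $\de$ need not form a single sequence \cite[Example 3.6]{M2}.} Write $\Par_n$ for the set of $l$-multipartitions of $n$. The set $\Pi(\al)$ of {\em root partitions} consists of the pairs $(M,\umu)$ with $M\in\Seq(\al)$ and $\umu\in\Par_{m_\de}$. We put $(N,\unu)\le(M,\umu)$ if $N<M$ or the two pairs are equal.

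Following \cite{K}, a {\em cuspidal system} consists of irreducible modules of two kinds, each graded so as to be self-dual for the duality $\circledast$.
\begin{enumerate}
\item[(Cus1)] For each $\rho\in\Phi_+^\re$, an $R_\rho$-module $L_\rho$. Whenever $\Res_{\be,\ga}L_\rho\ne0$ with $\be,\ga\neq0$, we require $\be$ to be a sum of positive roots $\prec\rho$ and $\ga$ to be a sum of positive roots $\succ\rho$.
\item[(Cus2)] For each $n\ge0$, pairwise non-isomorphic $R_{n\de}$-modules $L(\umu)$, $\umu\in\Par_n$. Whenever $\Res_{\be,\ga}L(\umu)\ne0$ with $\be,\ga\notin\Z\de$, we require $\be$ to be a sum of positive real roots $\prec\de$ and $\ga$ to be a sum of positive real roots $\succ\de$.
\end{enumerate}
The {\em standard module} $\De(M,\umu)$ is the induction product, over $\rho\in\Psi$ in decreasing order, of the modules
\begin{equation}\label{EFactors}
V_\rho:=L_\rho^{\circ m_\rho}\big\langle(\rho,\rho)m_\rho(m_\rho-1)/4\big\rangle\quad(\rho\in\Phi_+^\re),\qquad V_\de:=L(\umu).
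\end{equation}

\vspace{2mm}
\noindent{\bf Main Theorem} (Kleshchev \cite{K}){\bf .}
{\em
Every convex preorder admits a cuspidal system, unique up to relabeling the modules $L(\umu)$. For any cuspidal system and any $\al\in Q_+$ the following hold.
\begin{enumerate}
\item[{\rm (i)}] The head $L(M,\umu)$ of each $\De(M,\umu)$ is irreducible.
\item[{\rm (ii)}] Up to isomorphism and degree shift, each irreducible $R_\al$-module equals $L(M,\umu)$ for exactly one $(M,\umu)\in\Pi(\al)$.
\item[{\rm (iii)}] Each $L(M,\umu)$ is self-dual.
\item[{\rm (iv)}] The graded multiplicity $[\De(M,\umu):L(N,\unu)]_q$ is $1$ if $(N,\unu)=(M,\umu)$, and is $0$ unless $(N,\unu)\le(M,\umu)$.
\item[{\rm (v)}] For $\rho\in\Phi_+^\re$, all powers $L_\rho^{\circ n}$ are irreducible.
\end{enumerate}
}
\vspace{2mm}

We compare our argument with the earlier ones. In \cite{K}, as in \cite{M1}, all the assertions are proved in one simultaneous induction. The cuspidal and imaginary modules are defined as those left over after a count, and (Cus1) and (Cus2) are then verified by two separate extremal arguments. Part (v) rests on crystal operators and extremal words. In \cite[\S2]{TW} the decomposition of an irreducible module is found by splitting off a prefix of maximal slope. This needs a slope for every element of $Q_+$, so it is carried out for orders defined by a charge (a linear map to $\mathbb C$). A count then shows that the slopes which occur are those of roots, and a further reduction to charges handles general convex orders. Later accounts such as \cite{KKOP,Mu} build on \cite{TW}.

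Our simplification comes from two observations about the character $\chi_V$ of a module $V$, viewed at $q=1$ as a linear form on $U(\n_+)$.
\begin{enumerate}
\item[(a)] By the classical PBW theorem, the weight of any prefix of a word of $V$ is a sum of roots, the largest of which is again the weight of a prefix (Lemma~\ref{LPBW}). So it is enough to compare roots, and the maximal prefix argument works at once for every convex preorder.
\item[(b)] Evaluation on a product of exponentials turns induction products into products of integer polynomials. Gauss's lemma then shows that a power of an irreducible module cannot be a proper multiple of an irreducible character (Lemma~\ref{LGauss}).
\end{enumerate}
As a result we need no charges, no simultaneous induction, no crystal operators, no Mackey filtration and no coinduction. Real and imaginary roots are treated together. The only substantial result we quote is the Khovanov-Lauda categorification theorem. The earlier proofs use it as well, and it makes no reference to orders on roots.

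The remaining ingredients are not new. Splitting off a maximal prefix and counting semicuspidal modules afterwards are ideas of \cite{TW}. Lemma~\ref{LCone} is from \cite{BKT}, and its proof is adapted from \cite[Theorem 3.2]{M2}. Proposition~\ref{PRes} is a form of \cite[Lemma 3.3]{M1} and \cite[\S3.4]{K}. Statements close to (a) are known as consequences of the cuspidal decomposition, cf.\ \cite{TW,KKOP}; here the implication is reversed. Related slope decompositions of the dual of $U(\n_+)$ appear in finite type in \cite{B}. The polynomials in (b) are familiar from \cite{GLS}, and the extremal words of \cite{K} correspond to their leading monomials.

Section~\ref{SPrel} lists the facts that we quote. Section~\ref{SCusp} studies semicuspidal modules and their products, and the Main Theorem is proved in Section~\ref{SClass}.

\section{Preliminaries}\label{SPrel}

\subsection{Lie theoretic notation}
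Let $\al_i$ $(i\in I)$ be the simple roots, and let $\height$ denote height. The invariant form $(\cdot,\cdot)$ is normalized so that short roots have square length $2$. We use the following facts from \cite[Chapters 5--7]{Kac}. On the root lattice the form is positive semidefinite with radical $\Z\de$. If $\be,\ga$ are roots with $(\be,\ga)<0$, then $\be+\ga$ is a root or zero. Adding $\de$ to a real root gives a real root. Real roots have multiplicity $1$, and imaginary roots have multiplicity $l$.

Let $\n_+$ be the positive part of the affine Lie algebra over $\Q$, with Chevalley generators $e_i$. Put $U:=U(\n_+)=\bigoplus_{\al\in Q_+}U_\al$. Let $U_\Z$ be the subring generated by the divided powers $e_i^{(a)}:=e_i^a/a!$. The usual coproduct of $U$, for which the $e_i$ are primitive, is denoted $\mathsf r$.

\subsection{KLR algebras and their modules}
The field $F$ is arbitrary, and $R_\al$ is the graded algebra of \cite[\S2.3]{K}. It has generators $y_r$ and $\psi_r$, together with orthogonal idempotents $1_\bi$ summing to $1$. Here $\bi=i_1\dots i_d$ runs over the words of {\em weight} $\al_{i_1}+\dots+\al_{i_d}=\al$. We do not need the relations. The results quoted below from \cite{KL1} hold in all types by \cite{KL2}; see also \cite{R}.

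All modules are graded and finite dimensional. We write $V\langle k\rangle$ for $V$ with degrees raised by $k$, and $\dim_qV$ for the graded dimension. The symbol $\simeq$ denotes graded isomorphism, and $\cong$ denotes isomorphism up to shift. A {\em word of $V$} is a word $\bi$ with $1_\bi V\ne0$.

The duality $\circledast$ comes from the anti-involution fixing the generators. Thus $\dim_q1_\bi V^\circledast$ is obtained from $\dim_q1_\bi V$ by the bar involution $q\mapsto q^{-1}$. Every irreducible module is absolutely irreducible and has a unique self-dual shift \cite[\S3.2]{KL1}. It follows that an irreducible module with bar-invariant graded dimension is self-dual. It also follows that the irreducible modules over $R_{\ga_1}\otimes\dots\otimes R_{\ga_k}$ are exactly the outer tensor products of irreducible modules.

\subsection{Induction and restriction}\label{SSInd}
The restriction $\Res_{\ga_1,\dots,\ga_k}V$ is the sum of the spaces $1_\bi V$ over those $\bi$ which are concatenations of words of weights $\ga_1,\dots,\ga_k$. It is a module over $R_{\ga_1}\otimes\dots\otimes R_{\ga_k}$. Restriction is exact. Its left adjoint is also exact, and sends $V_1\boxtimes\dots\boxtimes V_k$ to the associative {\em induction product} $V_1\circ\dots\circ V_k$.

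The basis theorem for $R_\al$ gives the {\em shuffle decomposition} \cite[\S2.6]{KL1}:
\begin{equation}\label{EShuffle}
V_1\circ\dots\circ V_k=\bigoplus_w\psi_w\otimes(V_1\boxtimes\dots\boxtimes V_k).
\end{equation}
Here $w$ runs over the permutations which are increasing on each of the $k$ blocks of letters. The map $v\mapsto\psi_w\otimes v$ is injective. It sends a vector with word $\bi$ to a vector with word $w\bi$, and it adds to the degree the integer
\begin{equation}\label{EDeg}
-\sum_{r<s,\ w(r)>w(s)}(\al_{i_r},\al_{i_s}).
\end{equation}

For an $R_\al$-module $V$, let $\W(V)$ be the set of weights of prefixes of words of $V$. Let $\W^*(V)$ be the set of weights of suffixes. (The notation is that of \cite{KKOP}.) Thus
$$
\W(V)=\{\be\mid\Res_{\be,\al-\be}V\ne0\},\qquad \W^*(V)=\al-\W(V).
$$
By (\ref{EShuffle}),
\begin{equation}\label{EWSum}
\W(V\circ V')=\W(V)+\W(V').
\end{equation}

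\subsection{Categorification}
We use the categorification theorem only at $q=1$.

\begin{Theorem}[{\cite[Theorem 1.1]{KL1}, \cite[Theorem 8]{KL2}}]\label{TKL}
For each $R_\al$-module $V$ there is a linear form $\chi_V$ on $U_\al$ such that
$$
\chi_V(e_{i_1}\cdots e_{i_d})=\dim1_{i_1\dots i_d}V.
$$
As $L$ runs over the irreducible $R_\al$-modules up to isomorphism and shift, the forms $\chi_L$ constitute a $\Z$-basis of $\Hom_\Z(U_\Z\cap U_\al,\Z)$.
\end{Theorem}

The cited theorems identify Lusztig's integral form $\mathbf f_{\mathscr A}$ with the Grothendieck group of graded projective modules, sending $\theta_{i_1}\cdots\theta_{i_d}$ to $[R_\al1_\bi]$. The statement above is the dual one, specialized at $q=1$, where $\mathbf f_{\mathscr A}$ becomes $U_\Z$ \cite[\S33.1]{Lu}.

We extend $\chi_V$ by zero to the other weight spaces of $U$. Counting dimensions in (\ref{EShuffle}) gives
\begin{equation}\label{EMult}
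\chi_{V\circ V'}(u)=(\chi_V\otimes\chi_{V'})(\mathsf r(u))\qquad(u\in U).
\end{equation}
Since each $U_\be$ is spanned by monomials in the $e_i$, we also have
\begin{equation}\label{EWChi}
\be\in\W(V)\iff\chi_V(U_\be U)\ne0,\qquad \ga\in\W^*(V)\iff\chi_V(UU_\ga)\ne0.
\end{equation}

\section{Semicuspidal modules and their products}\label{SCusp}

From now on a convex preorder $\preceq$ is fixed.

\subsection{Convex preorders}
We need one fact about convexity.

\begin{Lemma}\label{LCone}
Let $\rho\in\Psi$. Suppose that $\be_1+\dots+\be_r=\ga_1+\dots+\ga_s$ for positive roots with $\be_a\succeq\rho\succeq\ga_b$ for all $a,b$. Then all the $\be_a$ and $\ga_b$ are multiples of $\rho$.
\end{Lemma}
\begin{proof}
Split the imaginary roots into copies of $\de$, and cancel copies of $\rho$ until $\rho$ occurs on at most one side. We must show that nothing remains. So it suffices to rule out an equality of non-empty sums in which $\be_a\succ\ga_b$ for all $a,b$. Take such an equality with $r+s$ minimal, and call the common sum $x$.

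If $(\be_a,\be_{a'})<0$, then $\be_a+\be_{a'}$ is a root lying between its two summands, and merging them shortens the equality. Hence $(\be_a,\be_{a'})\ge0$ for all $a,a'$. Likewise $(\ga_b,\ga_{b'})\ge0$ for all $b,b'$.

If $(\be_a,\ga_b)>0$, then $\be_a-\ga_b$ is a root. If this root is positive, it is $\succeq\be_a$ by (\ref{EConv}). If it is negative, then $\ga_b-\be_a\preceq\ga_b$ by (\ref{EConv}). In either case, subtracting $\ga_b$ or $\be_a$ from both sides shortens the equality. Hence $(\be_a,\ga_b)\le0$ for all $a,b$.

Now $(\be_a,\be_a)\le(\be_a,x)\le0$, so every $\be_a$ is imaginary. By symmetry, so is every $\ga_b$. This contradicts $\be_1\succ\ga_1$.
\end{proof}

\subsection{Prefixes}
The next lemma is the key to the classification.

\begin{Lemma}\label{LPBW}
Let $V$ be an $R_\al$-module.
\begin{enumerate}
\item[{\rm (i)}] Each non-zero $\be\in\W(V)$ is a sum of positive roots $\be_1\succeq\dots\succeq\be_r$ with $\be_1\in\W(V)$.
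\item[{\rm (ii)}] Each non-zero $\ga\in\W^*(V)$ is a sum of positive roots $\ga_1\succeq\dots\succeq\ga_r$ with $\ga_r\in\W^*(V)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By the PBW theorem, $U_\be$ is spanned by products $E_1\cdots E_r$ of root vectors of weights $\be_1\succeq\dots\succeq\be_r$. By (\ref{EWChi}), one such product satisfies $\chi_V(E_1\cdots E_rU)\ne0$. Then $\chi_V(U_{\be_1}U)\ne0$, so $\be_1\in\W(V)$. For (ii), use $\chi_V(UE_1\cdots E_r)\ne0$ in the same way.
\end{proof}

\subsection{Semicuspidal modules}
For $\rho\in\Psi$, let $Q_{\preceq\rho}$ be the set of sums, possibly empty, of positive roots $\preceq\rho$. Define $Q_{\succeq\rho}$ similarly. An $R_{m\rho}$-module $V$ is called {\em semicuspidal} if
$$
\W(V)\subseteq Q_{\preceq\rho}.
$$
This property passes to subquotients. By (\ref{EWSum}), it also passes to induction products of modules attached to the same $\rho$.

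\begin{Lemma}\label{LSuffix}
If $V$ is a semicuspidal $R_{m\rho}$-module, then $\W^*(V)\subseteq Q_{\succeq\rho}$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{LPBW}(ii), it suffices to show that no root $\ga\prec\rho$ lies in $\W^*(V)$. For such a root we would have $m\rho-\ga\in\W(V)\subseteq Q_{\preceq\rho}$. The equality $m\rho=(m\rho-\ga)+\ga$ would then contradict Lemma~\ref{LCone}.
\end{proof}

\begin{Lemma}\label{LCus}
For an irreducible module over $R_\rho$ with $\rho$ real, or over $R_{n\de}$, the condition on restrictions in {\rm (Cus1)}, respectively {\rm (Cus2)}, is equivalent to semicuspidality.
\end{Lemma}
\begin{proof}
Both conditions imply semicuspidality, because multiples of $\rho$ lie in $Q_{\preceq\rho}$. Conversely, let $V$ be a semicuspidal $R_{m\rho}$-module with $\Res_{\be,\ga}V\ne0$. Then $\be\in Q_{\preceq\rho}$, and $\ga\in Q_{\succeq\rho}$ by Lemma~\ref{LSuffix}.

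In the situation of (Cus1), both $\be$ and $\ga$ have smaller height than $\rho$, so $\rho$ is not a summand of either. In the situation of (Cus2), we have $\be=k\de+\be_1+\dots+\be_r$ with $k\ge0$, $r\ge1$ and real roots $\be_a\prec\de$. The real root $\be_1+k\de$ is $\prec\de$ by (\ref{EConv}) and (\ref{EProp}), so $\be$ has the required form. The same argument applies to $\ga$.
\end{proof}

\subsection{Restrictions of ordered products}
For $M\in\Seq(\al)$, choose elements $\rho_1\succ\dots\succ\rho_k$ of $\Psi$ which include the support of $M$, and put
$$
\Res_M:=\Res_{m_{\rho_1}\rho_1,\dots,m_{\rho_k}\rho_k}.
$$
Since $R_0=F$, entries outside the support play no role.

\begin{Proposition}\label{PRes}
Let $M,N\in\Seq(\al)$, and let $\rho_1\succ\dots\succ\rho_k$ include both supports. Write $m_a:=m_{\rho_a}$ and $n_a:=n_{\rho_a}$. Let $V_a$ be a semicuspidal $R_{m_a\rho_a}$-module for each $a$, and put $\De:=V_1\circ\dots\circ V_k$. Then:
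\begin{enumerate}
\item[{\rm (i)}] $\Res_M\De=1\otimes(V_1\boxtimes\dots\boxtimes V_k)$;
\item[{\rm (ii)}] if $\Res_N\De\ne0$, then $N\le M$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Consider a shuffle of words $\bi^1,\dots,\bi^k$ of $V_1,\dots,V_k$. Suppose that it has a prefix of weight $m_1\rho_1+\dots+m_{a-1}\rho_{a-1}+n\rho_a$ with $n\ge m_a$. Let $\kappa_b\in\W(V_b)$ be the weight of the letters that $\bi^b$ contributes to this prefix. Then
$$
(n-m_a)\rho_a+\sum_{b\le a}(m_b\rho_b-\kappa_b)=\sum_{b>a}\kappa_b.
$$
The left side lies in $Q_{\succeq\rho_a}$ by Lemma~\ref{LSuffix}, and the right side is a sum of roots $\prec\rho_a$. By Lemma~\ref{LCone}, both sides are zero, and hence so is each term. Thus $n=m_a$, and the prefix consists of exactly the letters of $\bi^1,\dots,\bi^a$.

Taking $n=m_a$ for every $a$, we see that only $w=1$ in (\ref{EShuffle}) contributes to $\Res_M\De$. This proves (i).

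Now let $\Res_N\De\ne0$ with $N\ne M$. If $a$ is the first index with $n_a\ne m_a$, the first paragraph excludes $n=n_a>m_a$. So $n_a<m_a$. For the last such index, apply the same argument to suffixes, with $\W$ and $\W^*$ exchanged and the preorder reversed. This proves (ii).
\end{proof}

\section{Classification of irreducible modules}\label{SClass}

\subsection{Statement and plan of the proof}
For $\rho\in\Psi$ and $m\ge0$, let $\Cus_\rho(m)$ be the set of self-dual irreducible semicuspidal $R_{m\rho}$-modules, taken up to isomorphism. In particular $\Cus_\rho(0)=\{F\}$. Put
$$
\Sigma(\al):=\bigsqcup_{M\in\Seq(\al)}\ \prod_{\rho\in\Psi}\Cus_\rho(m_\rho).
$$
Thus an element of $\Sigma(\al)$ is a family $\uV=(V_\rho)_{\rho\in\Psi}$, and we call the corresponding $M$ its {\em shape}. Let $\De(\uV)$ be the induction product and $L_\uV$ the outer tensor product of the $V_\rho$, both taken in decreasing order of $\rho$.

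\begin{Theorem}\label{TMain}
Let $\uV\in\Sigma(\al)$ have shape $M$.
\begin{enumerate}
\item[{\rm (i)}] The head $L(\uV)$ of $\De(\uV)$ is irreducible and self-dual.
\item[{\rm (ii)}] We have $\Res_ML(\uV)\simeq L_\uV$, and $\Res_NL(\uV)=0$ unless $N\le M$.
\item[{\rm (iii)}] The map $\uV\mapsto L(\uV)$ is a bijection from $\Sigma(\al)$ to the set of irreducible $R_\al$-modules up to isomorphism and shift.
\item[{\rm (iv)}] Each composition factor of the radical of $\De(\uV)$ is a shift of some $L(\uV')$, where $\uV'$ has shape $<M$.
\item[{\rm (v)}] For all $m\geq0$ we have $|\Cus_\de(m)|=|\Par_m|$, and $|\Cus_\rho(m)|=1$ for real $\rho$.
\item[{\rm (vi)}] If $\rho$ is real and $\Cus_\rho(1)=\{L_\rho\}$, then $L_\rho^{\circ n}\langle(\rho,\rho)n(n-1)/4\rangle\in\Cus_\rho(n)$ for all $n\geq 1$.
\end{enumerate}
\end{Theorem}

This implies the Main Theorem. By Lemma~\ref{LCus} and (v), a cuspidal system is the same thing as the unique elements $L_\rho$ of the sets $\Cus_\rho(1)$, $\rho\in\Phi_+^\re$, together with a choice of bijections $\Par_n\to\Cus_\de(n)$. This gives existence and uniqueness. By (v) and (vi), the formulas (\ref{EFactors}) define a bijection $\Pi(\al)\to\Sigma(\al)$, under which $\De(M,\umu)=\De(\uV)$. Parts (i)--(v) of the Main Theorem are now contained in (i), (iii), (iv) and (vi).

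We prove the parts of Theorem~\ref{TMain} in the order stated.

\subsection{Irreducible heads}
By Proposition~\ref{PRes}(i), the restriction $\Res_M\De(\uV)\simeq L_\uV$ is irreducible and generates $\De(\uV)$. Hence a submodule of $\De(\uV)$ is proper if and only if $\Res_M$ kills it. The sum $K$ of all proper submodules therefore satisfies
\begin{equation}\label{ERad}
\Res_MK=0,
\end{equation}
and so is proper. Thus the head $L(\uV)=\De(\uV)/K$ is irreducible, and $\Res_ML(\uV)\simeq L_\uV$. Together with Proposition~\ref{PRes}(ii), this proves (ii).

Choose $k$ such that $L(\uV)\langle k\rangle$ is self-dual. Its restriction $L_\uV\langle k\rangle$ has bar-invariant graded dimension. So does $L_\uV$, because the $V_\rho$ are self-dual. Hence $k=0$, which completes the proof of (i).

\subsection{Cuspidal decomposition}
By (ii), the shape $M$ is the greatest $N$ with $\Res_NL(\uV)\ne0$, and $\Res_ML(\uV)$ determines $\uV$. So the map in (iii) is injective. The next lemma shows that it is surjective.

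\begin{Lemma}
Every irreducible $R_\al$-module $L$ is, up to shift, a quotient of $\De(\uV)$ for some $\uV\in\Sigma(\al)$.
\end{Lemma}
\begin{proof}
We use induction on $\height(\al)$, the case $\al=0$ being trivial. By Lemma~\ref{LPBW}(i), the finite set $\W(L)$ contains a root. Let $\rho$ be the largest element of $\Psi$ having a positive multiple in $\W(L)$, and let $m\rho$ be the largest such multiple. Lemma~\ref{LPBW}(i) gives
$$
\W(L)\subseteq Q_{\preceq\rho}.
$$
Choose an irreducible submodule $V\boxtimes L'$ of $\Res_{m\rho,\al-m\rho}L$, with $V$ self-dual. A word of $V$ followed by a word of $L'$ is a word of $L$, so
$$
\W(V)\subseteq\W(L),\qquad m\rho+\W(L')\subseteq\W(L).
$$
The first inclusion shows that $V\in\Cus_\rho(m)$. If $\al=m\rho$, we are done.

Otherwise, by induction, $L'\cong L(\uV')$ for some $\uV'$ of non-zero shape $N$. Let $\si$ be the largest root in the support of $N$. Then $n_\si\si\in\W(L')$ by Theorem~\ref{TMain}(ii), and so
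$$
m\rho+n_\si\si\in\W(L)\subseteq Q_{\preceq\rho}.
$$
If $\si\succeq\rho$, then Lemma~\ref{LCone} gives $\si=\rho$, contrary to the maximality of $m$. Hence $\si\prec\rho$, and $V\circ\De(\uV')$ is of the form $\De(\uV)$. Up to shift, this module maps onto $V\circ L'$, which maps onto $L$ by adjunction.
\end{proof}

For (iv), take a composition factor of the radical $K$. By (iii) it is a shift of some $L(\uV')$, say of shape $N$, and then $\Res_NK\ne0$ by (ii). Proposition~\ref{PRes}(ii) gives $N\le M$, and (\ref{ERad}) gives $N\ne M$.

\subsection{Cuspidal and imaginary modules}
We prove (v). Put $c_\de(m):=|\Par_m|$, and put $c_\rho(m):=1$ for real $\rho$. Then
$$
\sum_{M\in\Seq(\al)}\prod_{\rho\in\Psi}|\Cus_\rho(m_\rho)|\;=\;\dim U_\al\;=\;\sum_{M\in\Seq(\al)}\prod_{\rho\in\Psi}c_\rho(m_\rho).
$$
The first equality follows from (iii) and Theorem~\ref{TKL}. The second follows from the PBW theorem and the root multiplicities.

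Take $\al=m\rho$ with $m>0$. One element of $\Seq(\al)$ is supported on $\rho$, and it contributes $|\Cus_\rho(m)|$ on the left and $c_\rho(m)$ on the right. Every other $M$ has at least two non-zero parts $m_\si\si$, each of height less than $\height(\al)$. By induction on height, these $M$ contribute equally to the two sides. Hence $|\Cus_\rho(m)|=c_\rho(m)$.

\subsection{Powers of cuspidal modules}
The following lemma does not involve the preorder.

\begin{Lemma}\label{LGauss}
Let $L$ be irreducible and $n\geq1$. If all composition factors of $L^{\circ n}$ are shifts of one irreducible module $L'$, then $L^{\circ n}$ is irreducible.
\end{Lemma}
\begin{proof}
We have $\chi_{L^{\circ n}}=c\,\chi_{L'}$, where $c$ is the length of $L^{\circ n}$. Suppose that a prime $p$ divides $c$. By Theorem~\ref{TKL}, the form $\chi_L$ belongs to a basis of the dual lattice, so it is not divisible by $p$. Thus its value on some monomial $e_{i_1}^{(a_1)}\cdots e_{i_k}^{(a_k)}$ is prime to $p$. With these $i_1,\dots,i_k$ fixed, attach to every module $V$ the polynomial
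$$
f_V:=\sum_{b_1,\dots,b_k\ge0}\chi_V\big(e_{i_1}^{(b_1)}\cdots e_{i_k}^{(b_k)}\big)\,t_1^{b_1}\cdots t_k^{b_k}\ \in\ \Z[t_1,\dots,t_k].
$$
Since $\mathsf r(e_i^{(b)})=\sum_{b'+b''=b}e_i^{(b')}\otimes e_i^{(b'')}$, formula (\ref{EMult}) gives $f_{V\circ V'}=f_Vf_{V'}$. Therefore
$$
f_L^{\,n}=c\,f_{L'}\equiv0\pmod p.
$$
But $f_L\not\equiv0\pmod p$, and $\mathbb F_p[t_1,\dots,t_k]$ is a domain. This contradiction shows that $c=1$.
\end{proof}

We now prove (vi). The module $L_\rho^{\circ n}$ is semicuspidal. By (v), its composition factors are all shifts of the single element of $\Cus_\rho(n)$. So it is irreducible by Lemma~\ref{LGauss}, and only the shift remains to be found.

By (\ref{EShuffle}), $D:=\dim_qL_\rho^{\circ n}$ is the sum of the terms
$$
q^{d}\prod_{a=1}^n\dim_q1_{\bi^a}L_\rho
$$
over all tuples of words $(\bi^1,\dots,\bi^n)$ and all their shuffles, where $d$ is the degree (\ref{EDeg}) of the shuffle. Each product of graded dimensions is bar-invariant. Define an involution on the terms by reversing the order of the $n$ words, while every letter keeps its position in the shuffled word. Two letters from different words are inverted in exactly one of two corresponding shuffles. Hence the degrees of these shuffles add up to $-\binom n2(\rho,\rho)$, and so
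$$
\overline D=q^{\binom n2(\rho,\rho)}D.
$$
Thus $q^{(\rho,\rho)n(n-1)/4}D$ is bar-invariant, and the module in (vi) is self-dual. This completes the proofs of Theorem~\ref{TMain} and the Main Theorem.

\begin{Remark}
The proof of Theorem~\ref{TMain} uses the affine hypothesis only through Lemma~\ref{LCone} and the values of the root multiplicities. In an arbitrary symmetrizable type, let $\Psi$ be the set of indivisible positive roots, and take a total preorder satisfying (\ref{EProp}) and the conclusion of Lemma~\ref{LCone}. The same proof then gives the classification of \cite{TW}, with $|\Cus_\rho(m)|$ equal to the dimension of the $m\rho$-weight space of $U\big(\bigoplus_{k>0}(\n_+)_{k\rho}\big)$.
\end{Remark}

\end{document}
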